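# Small-world behavior and degree scales of the transitive linking model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acquaintance networks are shaped by introductions through common friends and by a slow turnover of their members. The model of Davidsen, Ebel, and Bornholdt reduces these processes to one parameter, the turnover rate $p$, but its topology has been known only from simulations. We prove bounds on its stationary state for all sufficiently small $p$ and all sizes $N\ge p^{-2}$. A giant component holds on average at least a fraction $1/3-o(1)$ of the nodes, and nearly all connected pairs are within distance $O(\ln N/\ln(1/p))$. The clustering coefficient is at least of order $p^{1/3}$, independently of $N$. The model is therefore a small world. Its scale-free description, however, needs revision. A fixed fraction of the nodes has degree at least of order $p^{-1/2}/\ln(1/p)$, so the degree distribution cannot approach a fixed power law as $p\to0$.

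## I. Introduction

Social networks combine two properties that are hard to obtain together. Two friends of one person are often acquainted, yet short chains of acquaintances connect most of the population. Watts and Strogatz called such networks small worlds [1]. Many social networks also have broad degree distributions, which are commonly described by power laws [2].

Davidsen, Ebel, and Bornholdt proposed a common dynamical origin for these features [3,4]. In their model, people introduce their acquaintances to each other (*transitive linking*) and are replaced by newcomers at a small rate $p$. Simulations showed high clustering, logarithmic path lengths, and a power-law range of degrees. The model has since served as a benchmark in numerical comparisons [5].

Analytical work has concentrated on related processes. Haeupler et al. proved that introductions without turnover make a connected graph of $n$ nodes complete within $O(n\log^2n)$ rounds [6]. Bhat, Krapivsky, and Redner studied another acquaintance model by rate equations and simulation [7]. Expansion under node turnover has been proved for randomly placed links, without introductions [8]. Other solvable models close triads once on a random backbone [9,10] or insert whole cliques [11]. Closest to our setting, Bloznelis and Marma considered stationary triadic closure with deletion of links [12]. They bounded the link density and the number of triangles, and examined the largest component numerically. To our knowledge, neither a giant component nor short paths have been proved for the model of Refs. [3,4].

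Here, the original model is analyzed without any mean-field approximation. We prove both small-world properties, with explicit dependence on $p$. We also identify a diverging degree scale that rules out a fixed power law in the limit of slow turnover.

## II. Social webs: what is to be explained

Let $k_w$ be the degree of node $w$ and $E_w$ the number of links among its neighbors. The clustering coefficient [1] is

$$C=\langle C_w\rangle,\qquad C_w=E_w\Big/\binom{k_w}{2},\tag{1}$$

with $C_w=0$ for $k_w<2$. A random network of the same size and mean degree has

$$C_{\rm rand}=\frac{\langle k\rangle}{N-1},\qquad \ell_{\rm rand}\approx\frac{\ln N}{\ln\langle k\rangle}.\tag{2}$$

A small world has $C\gg C_{\rm rand}$ and distances comparable to $\ell_{\rm rand}$. The coauthorship network of high energy physics is an example. It has $55\,627$ nodes, $C=0.68$, mean distance $4.0$, and degree exponent $1.2$ [2,4].

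The simulations of Ref. [4], with $N=7000$ and $p=0.0025$, gave $C=0.63$, mean distance $2.38$, and exponent $1.35$. The analytical result accompanying them is the link balance $1-C=p(\langle k\rangle-1)$. This relates two unknowns. It does not exclude $C\to0$ as $N\to\infty$, and it says nothing about distances or typical degrees.

## III. Modeling social networks

There are $N$ sites, each occupied by one node. A time step consists of two operations [3,4].

(i) A uniformly chosen node *acts*. If it has at least two neighbors, it selects a uniform pair of them and links that pair. Otherwise it links itself to a *solitary target*, uniform among the other $N-1$ nodes. Links that already exist are not duplicated.

(ii) With probability $p$, a uniformly chosen node is removed with all its links. A newcomer takes its site and links to a *birth target*, uniform among the other $N-1$ nodes.

We consider the stationary state of this Markov chain. Averages and probabilities include the choice of a uniform node where appropriate. The symbols $O$ and $o$ refer to $p\to0$, uniformly in $N\ge p^{-2}$.

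**Theorem.** *There are absolute constants $c,A,p_0>0$ such that the following statements hold for $p\le p_0$ and $N\ge p^{-2}$.*

*(a) The degree satisfies*

$$\Pr\Big(k\ge \frac{c\,p^{-1/2}}{\ln(1/p)}\Big)\ge c .\tag{3}$$

*(b) Let $L=A\ln N/\ln(1/p)$. The largest set of nodes with all mutual distances at most $L$ has mean size at least $(1/3-o(1))N$. The distance $d$ between two independent uniform nodes satisfies*

$$\Pr(d\le L)\ge\tfrac19-o(1),\qquad \Pr(L<d<\infty)=O(p^{1/100}).\tag{4}$$

*(c) The clustering coefficient satisfies $C\ge c\,p^{1/3}$.*

It is convenient to draw a solitary target in every step and to use it only when needed. The *schedule* of a time interval lists its actors and replaced sites, step by step. Given the schedule, all targets are independent and uniform on $N-1$ sites. An interval of $W$ steps has *duration* $pW/N$, which bounds the probability that a given site is replaced in it.

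### A. Balance of links

**Lemma 1.** *$\langle k\rangle\le1+1/p$ and $\Pr(k<2)\le4p$.*

*Proof.* On average, a step creates at most $1+p$ links and removes at least $p\langle k\rangle$. This gives the first bound, as in Ref. [3].

For the second, consider $\sum_w\max(2-k_w,0)$. Operation (i) lowers this sum on average by at least $\Pr(k<2)(N-2)/(N-1)$. A replacement raises the term of the replaced site by at most one. It also raises by one the term of each neighbor of degree at most two, and the mean number of such neighbors is at most two. The mean increase per step is thus at most $3p$, and stationarity gives the claim. ∎

### B. Nodes of low degree close their neighborhoods

Fix an integer $2\le K\le p^{-1/2}$. A *period* consists of $J=\lceil\log_2(K+1)\rceil$ rounds of $T=\lceil2NK^2\ln(1/p)\rceil$ steps each. It has $\tau=JT$ steps and duration

$$\sigma\le2pK^2\ln^2(1/p).\tag{5}$$

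A node is *idle* in a round if it is present with degree at most $K$ throughout, and yet two of its neighbors from the start of the round are present and unlinked at its end. A node is *quiet* if it is present throughout the period, its degree never exceeds $K$, and it is never idle. The *cells* are the components of the subgraph induced by the quiet nodes at the start of the period.

**Lemma 2.** *(a) Given the initial graph, each site has an idle occupant in some round with probability at most $p^2$.*

*(b) Suppose that a path of at most $K+1$ links is present initially, that its interior nodes are quiet, and that its ends are not replaced. Then its ends are linked at the end of the period.*

*(c) Each cell has at most $K+1$ members and is a clique at the end of the period.*

*Proof.* (a) While a node has degree at most $K$, it selects a given pair of neighbors with probability at least $2/(NK^2)$ per step. The pair is missed for a whole round with probability at most $p^4$. A union bound over at most $K^2/2$ pairs and $J$ rounds gives (a).

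(b) After one round, the two path neighbors of each interior node are linked. Dropping every second interior node shortens a path of $j$ links to $\lceil j/2\rceil$ links. Repeat this $J$ times.

(c) By (b), every connected set of at most $K+2$ quiet nodes becomes a clique. A clique of $K+2$ nodes would violate the degree bound. ∎

### C. Newcomers build random bridges

Let $p^{1/10}\le\delta\le\varepsilon\le1/100$. Consider a *window* of $\lceil\delta N/p\rceil$ steps, and put $m=\lfloor\varepsilon\delta N/4\rfloor$. A newcomer is *prompt* if it enters in the window, acts in the window within $\lceil\varepsilon N\rceil$ steps of entering, and is still present at the end. The schedule is *good* if it has at most $2\delta N$ replacements and at least $m$ prompt newcomers.

For a good schedule, let $x_1,\dots,x_m$ be the first $m$ prompt newcomers. Let $a_i$ be the birth target of $x_i$, and $b_i$ the solitary target drawn at its first action. Given the schedule, these $2m$ sites are independent. The *bridge* $(a_i,b_i)$ *holds* if neither site is replaced in the window and both are linked to $x_i$ at its end.

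**Lemma 3.** *(a) The schedule is good with probability $1-O(1/m)$.*

*(b) Given a good schedule and any initial graph, each bridge holds with probability at least $1-8\varepsilon$.*

*(c) Fix, before the window, at most $n$ disjoint sets of at most $M$ sites each. For integers $j,D\ge1$, the probability that the union of some $j$ of them contains both ends of at least $Dj$ bridges is at most*

$$\left[\frac{en}{j}\left(\frac{2emjM^2}{DN^2}\right)^{D}\right]^{j}.\tag{6}$$

*Proof.* (a) The number of replacements is binomial with mean $(1+o(1))\delta N$. The number of distinct replaced sites has mean at least $0.99\,\delta N$ and is a sum of negatively correlated indicators. The last $\lceil\varepsilon N\rceil$ steps contain $o(\delta N)$ replacements on average. By Chebyshev's inequality, except with probability $O(1/m)$, there are at most $2\delta N$ replacements and at least $\delta N/2$ sites receive their final occupant before those last steps.

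Given the replacements, each such occupant is prompt with probability at least $1-e^{-\varepsilon}$. These events are again negatively correlated, so Chebyshev's inequality completes the argument.

(b) One of $a_i,b_i$ is replaced with probability at most $4\delta N/(N-1)$. Fewer than $\varepsilon N$ steps lie between the entry and the first action of $x_i$. In these steps, $a_i$ acts with probability at most $\varepsilon N/(N-1)$, and $x_i$ is drawn as a target with probability at most $2\varepsilon N/(N-1)$. If none of these events occurs, $x_i$ has degree one when it first acts, and the bridge holds.

(c) A bridge lies in a given union with probability at most $2j^2M^2/N^2$. Multiply the $Dj$-th power of this by $\binom nj\binom m{Dj}$ and use $\binom ab\le(ea/b)^b$. ∎

The bridges are independent, but the events that they hold are not. Below, we therefore use only the *number* of failures and allow them to occur in the worst possible places.

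## IV. Degree distribution, path length, and clustering

### A. Degree distribution

The idea is to count cells. Bridges merge cells, and a clique cannot be split by deleting nodes. The number of cells can then be stationary only if many nodes have large degree.

*Proof of part (a).* Take $\varepsilon=1/100$ and a small absolute constant $\delta$, to be fixed at the end. The constants in $O(\cdot)$ do not depend on $\delta$. Put

$$K=\Big\lfloor\frac{\sqrt{\delta/(2p)}}{\ln(1/p)}\Big\rfloor,\qquad\eta=\Pr(k\ge K/2).$$

Then $\sigma\le\delta$ by Eq. (5). Run a period, a window, and a second period in succession. The total duration is at most $4\delta$.

Let $Z$ be the set of sites whose occupant exceeds degree $K$ at some time in this run, or is idle in one of the periods. Consider the first time that the occupant of a given site exceeds degree $K$. By Markov's inequality, that node and at least half of its neighbors remain until the end with probability at least $1-12\delta\ge1/2$. Stationarity and Lemma 2(a) give

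$$\langle|Z|\rangle\le(2\eta+2p^2)N.\tag{7}$$

Call a site *regular* if it lies outside $Z$ and is never replaced in the run. Its occupant is quiet in both periods.

Call the cells of the two periods *old* and *new*. An old cell is a clique from the end of the first period onward. Its members that are quiet in the second period therefore lie in a single new cell.

For a new cell $Q$, let $j_Q$ be the number of old cells that share a node with it. Then $\sum_Qj_Q$ is at most the number of old cells. Let $F$ count the new cells with $j_Q=0$. Since the mean numbers of old and new cells agree,

$$\Big\langle\sum_Q\max(j_Q-1,0)\Big\rangle\le\langle F\rangle.\tag{8}$$

We first bound the right side. Pick a member of each new cell with $j_Q=0$. If it was present from the start of the run, its site belongs to $Z$. Otherwise it is a newcomer whose birth target is not regular, since a regular target would belong both to $Q$ and to an old cell.

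Let $R$ be the number of replacements in the run, so that $\langle R^2\rangle=O(\delta^2N^2)$. The mean number of births whose target is a replaced site is at most $\langle R^2\rangle/(N-1)$. The same bound holds for the number of pairs of births with equal targets. The number of births with target in $Z$ is at most $|Z|$ plus the number of these pairs. Hence

$$\langle F\rangle\le2\langle|Z|\rangle+O(\delta^2N).\tag{9}$$

For the left side of Eq. (8), call a bridge *useful* if it holds, its ends are regular and lie in different old cells, and $x_i$ is quiet in the second period. The losses among the $m$ bridges are as follows.

- On average, at most $8\varepsilon m$ fail to hold.
- On average, $O(\delta m)$ have an end replaced in either period, or have $x_i$ replaced in the second.
- On average, $o(m)$ have both ends in one old cell.
- At most $|Z|$ have $x_i\in Z$.
- The number with an end in $Z$ is at most $|Z|$ plus the number of coincidences among the $2m$ ends. The latter has mean $O(m^2/N)=O(\delta m)$.

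For small $\delta$, the mean number of useful bridges is therefore at least $m/2-2\langle|Z|\rangle$.

Each useful bridge lies in one new cell $Q$, with $2\le j_Q\le K+1$. Apply Eq. (6) to the old cells, with $n=N$, $M=K+1$, and $D=3$. For $j\le M$ the bracket is at most $eM^8/N^2=o(1)$, because $N\ge p^{-2}$. With probability $1-o(1)$, every new cell $Q$ with $j_Q\ge2$ thus contains at most $3j_Q\le6(j_Q-1)$ useful bridges. Equations (8) and (9) now give

$$\frac16\Big(\frac m2-2\langle|Z|\rangle\Big)-o(N)\le2\langle|Z|\rangle+O(\delta^2N).$$

Since $m=(1-o(1))\delta N/400$, a sufficiently small $\delta$ makes $\langle|Z|\rangle$ at least a constant multiple of $N$. Equation (7) then bounds $\eta$ from below. ∎

This restricts any scale-free description. Suppose that the degree distribution obeys $P(k)\le\alpha k^{-\gamma}$ for all $k\ge1$, with a fixed $\gamma>1$. Summing the tail and using Eq. (3), we obtain

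$$\alpha\ge c_\gamma\left(\frac{p^{-1/2}}{\ln(1/p)}\right)^{\gamma-1}\tag{10}$$

for some $c_\gamma>0$. A normalized power law that starts at a fixed degree has bounded amplitude, whatever decreasing cutoff function multiplies it. Such a form is therefore impossible for small $p$. For the reported exponent $1.35$, the amplitude would have to diverge at least as $p^{-0.175}$, up to a logarithmic factor.

### B. Path length

In this subsection $K=\lfloor p^{-1/5}\rfloor$, so that $K^2\sigma=O(p^{1/6})$. A component is *small* if it has at most $K$ nodes, and *large* otherwise. Let $g$ be the fraction of nodes in large components. Let $B$ be the set of nodes that have degree at least $K$ or are adjacent to such a node. Clearly $|B|\le gN$.

**Lemma 4.** *$\langle g-|B|/N\rangle=O(p^{1/6})$ and $\langle g\rangle\ge1/3-o(1)$.*

*Proof.* Let $v$ lie in a large component at the start of a period, and fix a connected set of $K+1$ nodes containing $v$. With probability $1-O(K^2\sigma)$, none of these nodes is replaced or idle, and each one that exceeds degree $K$ retains $K$ neighbors until the end.

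If all are quiet, they become a clique. Otherwise the non-quiet member nearest to $v$ within the set either is $v$ or becomes linked to $v$, by Lemma 2(b). In both cases $v\in B$ at the end. Stationarity proves the first claim.

For the second claim, call a small component *settled* if all its degrees are at least two. By Lemma 1, the mean fraction of nodes in unsettled small components is at most $4Kp$.

Record a *hit* at a site whenever it is replaced, is a birth target, or is a solitary target that is used. A period has at most $6p\tau=6\sigma N$ hits on average. A settled component that receives no hit remains a component. It also becomes a clique unless one of its members is idle. By stationarity, the mean fraction of nodes in small components that are not cliques is $O(K\sigma)=o(1)$.

Now consider the total number of components. A replacement changes it by $r-1$, where $r$ is the number of pieces left by the departing node. The sum of $r-1$ over the nodes of a component is nonpositive for a clique. In general it is less than the size of the component, since $r$ is at most the degree in a spanning tree. Operation (i) adds at most $2K$ nodes to the components that are large or not cliques. The mean increase per step is therefore at most $p(\langle g\rangle+o(1))$.

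In the stationary state this increase must compensate the solitary links that join two components. Thus

$$\langle\text{number of such links in a period}\rangle\le p\tau\,(\langle g\rangle+o(1)).\tag{11}$$

To bound this number from below, consider a newcomer $x$ that enters before the last $\lceil N\ln(1/p)\rceil=o(\tau)$ steps of the period. With probability $1-\langle g\rangle-o(1)$, its target $a$ lies in a settled component $Q$ of the initial graph that does not contain the site of $x$. By symmetry, $x$ then acts before $a$, and within the period, with probability $1/2-o(1)$.

Suppose also that $Q\cup\{x\}$ receives no hit apart from the two caused by this birth. At its first action, $x$ then has degree one and belongs to the component $Q\cup\{x\}$. Its solitary link joins two components unless the target lies in $Q$, which has probability $o(1)$.

It remains to count the births spoiled by other hits. Condition on the replacement times. Each hit is uniform on at least $N-1$ sites, given the past. For a birth and another hit, in either order, the later one thus causes a conflict with conditional probability at most $(K+1)/(N-1)$. We may assume that there are at most $2p\tau$ births, at a cost of $o(p\tau)$ births on average. The mean number of spoiled births is then $O(K(p\tau)^2/N)=O(K\sigma)\,p\tau=o(p\tau)$.

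The left side of Eq. (11) is therefore at least $p\tau[(1-\langle g\rangle)/2-o(1)]$. This gives $\langle g\rangle\ge1/3-o(1)$. ∎

We next connect almost all of $B$ by the bridges of a single window. The argument combines two standard devices, sprinkling [13] and the extraction of an expander from a locally sparse graph [14].

*Proof of part (b).* At the start of the window, choose a maximal family of *centers*, that is, nodes of degree at least $K$ at mutual distance at least three. Every member of $B$ is within distance three of a center. Assign it to a nearest center and fix a shortest path to that center. Each center receives all its neighbors, so its share can be divided into *groups* of sizes in $[K,2K)$. There are at most $N/K$ groups.

Put

$$\theta=p^{1/100},\qquad\varepsilon=\delta=\theta^6,\qquad\mu=m/N.$$

Then $K\sim\theta^{-20}$ and $\mu\sim\theta^{12}/4$. A member of $B$ is *intact* if no site of its fixed path is replaced in the window. On average, at most $5\delta N$ members are not intact. A bridge is *sound* if it holds and each of its ends that lies in $B$ is intact.

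With probability $1-O(\theta)$, the schedule is good and the following three statements hold.

1. Fewer than $\theta^5m$ bridges are unsound.
2. If $U$ and $V$ are unions of groups with at least $\theta^2N$ sites each, then at least $m|U||V|/(4N^2)$ bridges have $a_i\in U$ and $b_i\in V$.
3. Any $j\le\theta^2N/K$ groups contain both ends of fewer than $Dj$ bridges, where $D=\lceil100\mu K\theta^2\rceil$.

Statement 1 follows from Markov's inequality, since the mean number of unsound bridges is $O(\theta^6m)$.

In statement 2, the mean is at least twice the required number. Chernoff's bound gives a failure probability of at most $e^{-m\theta^4/16}$ for given $U,V$. There are at most $4^{N/K}$ choices, and $m\theta^4\gg N/K$.

For statement 3, put $s=jK/N\le\theta^2$ and use Eq. (6) with $n=N/K$ and $M=2K$. The bracket is at most

$$\frac es\Big(\frac{s}{4\theta^2}\Big)^D\le e\,\theta^{-2}4^{-D}.$$

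Since $D\sim25\,\theta^{-6}$, the sum over $j$ is $o(\theta)$.

Assume these three statements. Form a multigraph whose vertices are the groups and whose edges are the sound bridges with both ends in $B$. Repeatedly delete any group that meets fewer than $d_0=\mu\theta K/8$ of the remaining edges. Let $X$ be the union of the deleted groups. At most $d_0|X|/K=\mu\theta|X|/8$ edges meet $X$.

If $|X|\ge\theta N$, statement 2 gives at least $\mu\theta|X|/4$ bridges from $X$ to $B$. At least $\theta^2m/8$ of them would be unsound, contradicting statement 1. Hence $|X|<\theta N$.

Take a set of $j$ remaining groups, and let $j'$ count these groups together with their remaining neighbors. The larger set contains at least $d_0j/2$ edges. If $j'\le\theta^2N/K$, statement 3 gives

$$j'>\frac{d_0}{2D}\,j\ge\frac{j}{3200\,\theta}\ge\theta^{-1/2}j.$$

Therefore the ball of radius $h=\lceil200\ln N/\ln(1/p)\rceil$ around any remaining group covers more than $\theta^2N$ sites. By statement 2, any two such balls are joined by at least $\theta^4m/4$ bridges. By statement 1, one of these is sound. Any two remaining groups are thus at most $2h+1$ edges apart.

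Each edge supplies a path of at most $3+2+3$ links between the corresponding centers at the end of the window. Let $S$ consist of the intact members of the remaining groups, and let $S$ be empty if any of the above conditions fails. All distances within $S$ are at most $16h+14\le L$, for a suitable absolute constant $A$.

With $g$ measured at the start of the window, Lemma 4 gives

$$0\le g-|S|/N,\qquad\langle g-|S|/N\rangle=O(\theta).$$

Hence $\langle|S|\rangle\ge(1/3-o(1))N$. By stationarity,

$$\Pr(d\le L)\ge\langle g^2\rangle-O(\theta),\qquad\Pr(d<\infty)\le\langle g^2\rangle+K/N.$$

Since $\langle g^2\rangle\ge\langle g\rangle^2$, Eq. (4) follows. ∎

By Lemma 1, $\ln\langle k\rangle\le\ln(1+1/p)$. Thus $L$ is at most a constant multiple of the random-network value $\ell_{\rm rand}$, uniformly in both parameters.

### C. Clustering

Two mechanisms complement each other. Nodes of moderate degree accumulate links among their neighbors. If most nodes have large degree instead, newcomers keep their first triangle for a long time.

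*Proof of part (c).* Put $K_0=\lceil p^{-2/3}\rceil$.

*Case 1: $\Pr(k\le K_0)\ge1/2$.* Let $P'$ be the degree distribution just after operation (i). By averaging, there is an integer $K\in[K_0,2K_0)$ with $(K+1)P'(K+1)\le2$.

A site passes from degree above $K$ to degree at most $K$ only if it is replaced, or if it has degree $K+1$ and loses a neighbor. The mean number of these passages per step is at most $3p$. By stationarity, the same bound holds for passages in the opposite direction.

With $M=\lfloor1/(100p)\rfloor$, consider

$$\Psi=\sum_{w:\,k_w\le K}\min(E_w,M).$$

Upward passages lower $\Psi$ by at most $3Mp$ per step on average. Replacing $w$ lowers its own term by at most $M$. Summed over the neighbors of $w$, the losses of $E_w$ caused by their departures equal $2E_w$. By concavity, the corresponding losses of $\min(E_w,M)$ sum to at most $2M$. The total mean loss per step is therefore at most $6Mp\le0.06$.

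An actor with $2\le k_w\le K$ and $E_w<M$ raises its own term by one with probability $1-C_w$. Stationarity gives

$$\big\langle(1-C_w)\,\mathbf 1\{2\le k_w\le K,\ E_w<M\}\big\rangle\le0.06.$$

So with probability at least $1/2-0.12-4p\ge1/3$, a node has $2\le k_w\le K$ and either $C_w\ge1/2$ or $E_w\ge M$. It follows that

$$C\ge\tfrac13\min\big(\tfrac12,\,2M/K^2\big)\ge c\,p^{1/3}.$$

*Case 2: $\Pr(k>K_0)>1/2$.* Run $W=\lfloor NK_0/64\rfloor$ steps, of duration $\rho\sim p^{1/3}/64$. Let $H$ be the initial set of nodes of degree above $K_0$.

Consider the sites that are replaced exactly once, in the first half of this interval, and that act at least twice in the second half. Their mean number is $(1-o(1))\rho N/2$. We may assume that there are at most $2\rho N$ replacements, at a cost of $o(\rho N)$ in this mean.

For such a newcomer $x$, let $a$ be its birth target and $b$ the solitary target drawn at its first action. The schedule and the targets are independent of $H$. By Jensen's inequality, $a$ and $b$ are distinct members of $H$ with probability at least $1/4-o(1)$. In that event, $x$ links to $b$, then introduces $a$ to $b$, and ends with degree two and $C_x=1$, unless one of the following occurs.

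- The node $a$ or $b$ is replaced or loses half of its initial neighbors. On average at most $3\rho N$ members of $H$ do so. This affects $O(\rho^2N)$ newcomers.
- The site of $x$ is the target of a birth or of a solitary link. By Lemma 1 there are at most $5\rho N$ such links on average. Each lands on a replaced site with probability $O(\rho)$, so this also affects $O(\rho^2N)$ newcomers.
- The node $a$ or $b$, while having degree at least $K_0/2$, selects $x$ for an introduction. Given the schedule, each of them acts at most $W/(N-1)$ times on average. Each action selects $x$ with probability at most $4/K_0$. The total probability is at most $1/8+o(1)$.

On average, at least $(1/8-o(1))\rho N/2$ nodes therefore have clustering one at the end. By stationarity, $C\ge(1/16-o(1))\rho\ge c\,p^{1/3}$. ∎

Together with Lemma 1, this shows that $C/C_{\rm rand}$ is at least of order $Np^{4/3}$. This ratio diverges linearly with $N$ at fixed $p$.

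## V. Discussion and conclusions

For slow turnover, the transitive linking model has both small-world properties at every sufficiently large size. Its clustering stays bounded away from zero as $N$ grows. Nearly all connected pairs are at most a constant factor farther apart than in a random network of the same density. The two properties arise together: introductions turn connected sets of low degree into cliques, and newcomers bridge these at random.

The same mechanism changes the interpretation of the degree distribution. Reference [3] describes the model as converging to scale-free behavior for small turnover. By Eq. (3), there is no normalized limiting distribution at all, since a fixed fraction of the nodes escapes to diverging degrees. A fitted exponent such as $1.35$ can describe a particular value of $p$, or a range of degrees that moves with $p$. It cannot describe a fixed law of which only the cutoff grows.

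The results have limits. The constants are not optimized, and $p_0$ is far below the simulated values. Equation (4) controls all but a small fraction of the connected pairs, rather than their mean distance, and we have no matching lower bound. The simulations suggest that the giant component is larger than we prove and that $C$ stays positive as $p\to0$. The upper tail of the degree distribution for $N\to\infty$ also remains undetermined.

We expect the exponent $1/2$ in Eq. (3) to be the correct one. A node of degree $k$ introduces a given neighbor about $2/(pk)$ times per lifetime, and this number is comparable to $k$ when $k\sim p^{-1/2}$. This argument is only heuristic. A matching upper bound on typical degrees would settle the point, and the method of Case 1 would then give clustering bounded below uniformly in both $N$ and $p$.

## References

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

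[2] M. E. J. Newman, Proc. Natl. Acad. Sci. USA **98**, 404 (2001).

[3] J. Davidsen, H. Ebel, and S. Bornholdt, Phys. Rev. Lett. **88**, 128701 (2002).

[4] H. Ebel, J. Davidsen, and S. Bornholdt, *Dynamics of social networks*, arXiv:cond-mat/0301260.

[5] R. Toivonen, L. Kovanen, M. Kivelä, J.-P. Onnela, J. Saramäki, and K. Kaski, Social Networks **31**, 240 (2009).

[6] B. Haeupler, G. Pandurangan, D. Peleg, R. Rajaraman, and Z. Sun, *Discovery through gossip*, arXiv:1202.2092.

[7] U. Bhat, P. L. Krapivsky, and S. Redner, *Emergence of clustering in an acquaintance model without homophily*, arXiv:1408.6596.

[8] L. Becchetti et al., *Expansion and flooding in dynamic random networks with node churn*, arXiv:2007.14681.

[9] L. Cirigliano et al., *Strongly clustered random graphs via triadic closure: An exactly solvable model*, arXiv:2311.05312.

[10] H. Talukdar, *Local convergence of triadic closures of sparse random graphs*, arXiv:2610.39535.

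[11] P. Mann, L. Fang, and S. Dobson, *Exact solutions for models of evolving clustered networks with addition and deletion via age-resolved message passing*, arXiv:2609.18982.

[12] M. Bloznelis and D. Marma, *Two models of sparse and clustered dynamic networks*, arXiv:2411.12055.

[13] M. Ajtai, J. Komlós, and E. Szemerédi, Combinatorica **2**, 1 (1982).

[14] M. Krivelevich, *Finding and using expanders in locally sparse graphs*, arXiv:1704.00465.
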